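\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\db}{\,\mathrm{d}\beta_k}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Div}{\operatorname{div}}

\title{Stochastic compressible Euler equations:\\ a short construction of maximal strong solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
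\maketitle

\begin{abstract}
We give a short direct proof of the theorem of Breit and Mensah that the compressible Euler system with nonlinear multiplicative noise has a unique maximal strong pathwise solution. Coefficients and initial data are truncated by a single map, the $L^2$-projection onto a convex set. Two energy estimates then give existence, uniqueness and continuity in time. We also prove in full that the solution can break down only through the $W^{1,\infty}$-norm of the velocity. The argument needs one derivative less than the original statement.
\end{abstract}

\section{Introduction}

This note concerns the isentropic Euler system on $\R^n$, $n\geq1$, with a random force in the momentum balance:
\begin{align}
\D\vr+\Div(\vr\vu)\dt&=0,\label{P1}\\
\D(\vr\vu)+\big[\Div(\vr\vu\otimes\vu)+a\nabla\vr^\gamma\big]\dt&=\mathbb G(\vr,\vr\vu)\,\D W.\label{P2}
\end{align}
The unknowns are the density $\vr$ and the velocity $\vu$. The constants $a>0$ and $\gamma>1$ are given, and $W$ is a cylindrical Wiener process. We prescribe random initial data and a state of rest with density $\overline\vr>0$ at infinity:
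\begin{equation}\label{P3}
(\vr,\vu)(0)=(\vr_0,\vu_0),\qquad (\vr,\vu)\to(\overline\vr,0)\quad\text{as }|x|\to\infty.
\end{equation}

The main theorem of Breit and Mensah \cite[Thm.~2.4]{BM} states that \eqref{P1}--\eqref{P3} has a unique \emph{maximal strong pathwise solution} in $W^{s,2}(\R^n)$ for integers $s>\frac n2+2$. Maximality means that the solution persists until $\|\vu\|_{W^{1,\infty}}$ blows up. We reprove this result for all integers $s>\frac n2+1$, see Theorem \ref{thm:main}. Its application to the inviscid limit in \cite{BM} is not discussed here.

The proof in \cite{BM} starts from Kim's existence theory for stochastic symmetric hyperbolic systems \cite{Kim}. A cut-off in the noise is then removed by the abstract Cauchy lemma of Glatt-Holtz and Ziane \cite{GHZ}, in the form used for incompressible flows in \cite{GHV}. For unbounded initial data and for maximality, the reader is referred to the treatment of the viscous system in \cite{BFH}. Later, Tang and Wang \cite{TW} developed a general framework for singular SPDEs which avoids compactness. It combines a scalar cut-off, a Cauchy estimate in a weaker norm, and a second regularisation to obtain continuity in time. Karlsen, Tang and Wang \cite{KTW} treat the compressible Euler system with pseudo-differential noise and general pressure laws. They first solve an unconstrained problem and then recover positivity of the density.

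Our proof uses no existence theorem beyond the one for Hilbert space SDEs with locally Lipschitz coefficients. Its outline is the classical one for symmetric hyperbolic systems: bounds in a high norm and convergence in $L^2$, see \cite{Majda} and \cite[Ch.~4]{BCD}. Three observations keep it short.

First, the states with bounded $W^{s,2}$-norm and a given distance from vacuum form a closed convex subset of $L^2$. We compose the coefficients and the data with the nearest-point projection onto this set. The noise becomes bounded in $W^{s,2}$ and globally Lipschitz in $L^2$. Vacuum and unbounded data need no separate treatment, and differences of solutions are never differentiated. Projections onto balls are used in a similar way for semilinear equations by Klioba \cite{Klioba}.

Second, we take the supremum in time before summing over dyadic frequencies, following Chemin and Lerner \cite{CL}. The a priori bound then implies continuity in $W^{s,2}$ directly.

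Third, the notion of maximality in \cite{BM} involves $\vu$ alone, whereas the energy estimate also involves $\|\nabla\vr\|_\infty$. The continuity equation does not control this norm when $\vu$ is merely Lipschitz. We use that the equation for $h-\frac12|\vu|^2$, where $h$ is the enthalpy, contains no derivative of the density. This leads to a logarithmic bound for $\nabla\vr$, which suffices by the argument of Beale, Kato and Majda \cite{BKM}. We are not aware of an earlier use of this cancellation for this purpose.

\section{Preliminaries and main result}

Throughout, $T>0$ is an arbitrary time horizon and $s>\frac n2+1$ is an integer. In particular, $s\geq2$.

\subsection{Analytic framework}

All function spaces are taken over $\R^n$. The norms of $L^p$ and $W^{k,p}$ are written $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2$. Let $(\Delta_j)_{j\geq-1}$ be the inhomogeneous Littlewood--Paley decomposition. On $W^{s,2}$ we use the equivalent norm
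\[
\|v\|_{s,2}^2=\sum_j4^{js}\|\Delta_jv\|_2^2 .
\]
Recall that $W^{s-1,2}$ and $W^{s,2}$ are algebras which embed into the continuous functions vanishing at infinity. A smooth function $\varphi$ on an open interval containing $0$, with $\varphi(0)=0$, acts continuously by composition on the elements of $W^{s,2}$ with values in that interval. We also use three textbook inequalities, see \cite[Lemmas 2.1 and 2.100]{BCD} and \cite[Ch.~13, \S3]{Taylor}.
\begin{enumerate}
\item \emph{Bernstein.} For $1\leq p\leq\infty$ the $\Delta_j$ are uniformly bounded on $L^p$, and
\begin{equation}\label{bern}
\|\nabla\Delta_jv\|_p\leq c2^j\|\Delta_jv\|_p,\quad
2^j\|\Delta_jv\|_p\leq c\|v\|_{1,p},\quad
\|\Delta_jv\|_\infty\leq c2^{jn/p}\|\Delta_jv\|_p.
\end{equation}
\item \emph{Commutator.} For $b,v\in W^{s,2}$,
\begin{equation}\label{comm}
\Big(\sum_j4^{js}\|\Delta_j(b\,\partial_iv)-b\,\partial_i\Delta_jv\|_2^2\Big)^{1/2}
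\leq c\big(\|\nabla b\|_\infty\|v\|_{s,2}+\|\nabla v\|_\infty\|b\|_{s,2}\big).
\end{equation}
\item \emph{Gagliardo--Nirenberg.} For $v\in W^{s,2}$, $l\geq1$ and $m_1+\dots+m_l\leq s$,
\begin{equation}\label{GN}
\big\||\nabla^{m_1}v|\cdots|\nabla^{m_l}v|\big\|_2\leq c\|v\|_\infty^{l-1}\|v\|_{s,2}.
\end{equation}
\end{enumerate}

\subsection{Stochastic framework}

We fix a stochastic basis $(\Omega,\mathfrak F,(\mathfrak F_t)_{t\geq0},\p)$ satisfying the usual conditions. We write $W=\sum_{k\geq1}e_k\beta_k$, where the $\beta_k$ are independent $(\mathfrak F_t)$-Brownian motions and $(e_k)$ is an orthonormal basis of a Hilbert space. The noise coefficient is given by $\mathbb G(\vr,\mathbf q)e_k=\bG_k(\cdot,\vr,\mathbf q)$. As in \cite[Sec.~2.2]{BM}, the functions $\bG_k:\R^n\times[0,\infty)\times\R^n\to\R^n$ are of class $C^s$, and there are numbers $\alpha_k>0$ with $\sum_k\alpha_k<\infty$ and a compact set $\mathcal K\subset\R^n$ such that
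\begin{equation}\label{G}
\bG_k(x,0,0)=0,\qquad|\nabla^l\bG_k|\leq\alpha_k\quad(1\leq l\leq s),\qquad\bG_k(x,\cdot,\cdot)=0\quad(x\notin\mathcal K).
\end{equation}

Besides It\^o's formula and the Burkholder--Davis--Gundy (BDG) inequality, we need one standard fact, which follows from \cite[Ch.~7]{DPZ} by localisation. Consider an SDE in a separable Hilbert space whose drift and Hilbert--Schmidt diffusion coefficient are Lipschitz on bounded sets and grow at most linearly. For every bounded $\mathfrak F_0$-measurable initial value it has a global continuous adapted solution $X$, and $\E\sup_{[0,T]}\|X\|^2<\infty$.

\subsection{Compressible Euler equations}

The two notions of solution are those of \cite{BM}. The stopping times in them take values in $[0,T]$.

\begin{Definition}[Local strong pathwise solution]\label{def:loc}
Let $\ft$ be an a.s.\ positive stopping time and let $(\vr-\overline\vr,\vu)$ be progressively measurable in $W^{s,2}$. We call $(\vr,\vu,\ft)$ a local strong pathwise solution of \eqref{P1}--\eqref{P3} if, almost surely,
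\begin{enumerate}[(a)]
\item $(\vr-\overline\vr,\vu)(\cdot\wedge\ft)\in C([0,T];W^{s,2})$ and $\vr(\cdot\wedge\ft)>0$;
\item $(\vr,\vu)(0)=(\vr_0,\vu_0)$, and \eqref{P1}--\eqref{P2} hold when integrated over $[0,t\wedge\ft]$, for every $t\in[0,T]$.
\end{enumerate}
\end{Definition}

\begin{Definition}[Maximal strong pathwise solution]\label{def:max}
We call $(\vr,\vu,(\ft_m)_{m\in\N},\ft)$ a maximal strong pathwise solution if every $(\vr,\vu,\ft_m)$ is a local strong pathwise solution, the $\ft_m$ increase a.s.\ to the stopping time $\ft$, and
\begin{equation}\label{max}
\ft_m<\ft\quad\text{and}\quad\sup_{t\in[0,\ft_m]}\|\vu(t)\|_{1,\infty}\geq m\qquad\text{a.s. on }\{\ft<T\}.
\end{equation}
\end{Definition}

\begin{Theorem}\label{thm:main}
Let $s>\frac n2+1$ be an integer, let $\overline\vr>0$ and assume \eqref{G}. Let $(\vr_0-\overline\vr,\vu_0)$ be an $\mathfrak F_0$-measurable random variable in $W^{s,2}$ with $\vr_0>0$ a.s. Then \eqref{P1}--\eqref{P3} has a maximal strong pathwise solution. Almost surely, any two such solutions have the same lifetime $\ft$ and agree on $[0,\ft)$.
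\end{Theorem}

\begin{Remark}
The support condition in \eqref{G} is a standing assumption in \cite{BM}, although it is not repeated in the statement of the theorem there. It cannot simply be dropped. If the only nonzero coefficient is $\bG_1=\vr\,\mathbf e$ with a constant vector $\mathbf e\neq0$, then \eqref{P2} forces the constant function $\overline\vr\,\mathbf e\,\beta_1(t\wedge\ft)$ to lie in $L^2$ for all $t$. This is impossible for $\ft>0$.
\end{Remark}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Approximation}

We use the symmetrising variable of Makino, Ukai and Kawashima \cite{MUK}. Put
\[
\kappa=\frac{\gamma-1}{2},\qquad r=\frac{\sqrt{a\gamma}}{\kappa}\,\vr^\kappa,\qquad U=(r-\overline r,\vu),
\]
where $\overline r$ is the value of $r$ at $\overline\vr$. The system becomes
\begin{equation}\label{S}
\D U+B(U,U)\dt=\sum_kF_k(U)\db,\qquad U(0)=U_0.
\end{equation}
Here $F_k(U)=(0,\bF_k)$ with $\bF_k=\vr^{-1}\bG_k(\cdot,\vr,\vr\vu)$, and for $V=(q-\overline r,\mathbf v)$,
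\[
B(V,U)=\big(\mathbf v\cdot\nabla r+\kappa q\Div\vu,\ \mathbf v\cdot\nabla\vu+\kappa q\nabla r\big)=\sum_{i=1}^nA_i(V)\,\partial_iU.
\]
The matrices $A_i(V)$ are symmetric and affine in $V$. For $U,V\in W^{s,2}$, integration by parts gives
\begin{equation}\label{B0}
|\langle B(V,U),U\rangle|\leq c\|\nabla V\|_\infty\|U\|_2^2.
\end{equation}
Applying this to $\Delta_jU$, and \eqref{comm} to the entries of $A_i(V)-A_i(0)$, we obtain
\begin{equation}\label{Bs}
\sum_j4^{js}|\langle\Delta_jB(V,U),\Delta_jU\rangle|
\leq c\big(\|\nabla V\|_\infty\|U\|_{s,2}+\|\nabla U\|_\infty\|V\|_{s,2}\big)\|U\|_{s,2}.
\end{equation}

Let $Q\subset(-\overline r,\infty)\times\R^n$ be compact and convex. By \eqref{G}, the function $\bF_k$ of $(x,U)\in\R^n\times Q$ and its derivatives up to order $s$ are bounded by $c_Q\alpha_k1_{\mathcal K}(x)$. Hence $Q$-valued $U,V\in W^{s,2}$ satisfy
\begin{equation}\label{F}
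\|F_k(U)-F_k(V)\|_2\leq c_Q\alpha_k\|U-V\|_2,\qquad
\|F_k(U)\|_{s,2}\leq c_Q\alpha_k(1+\|U\|_{s,2}).
\end{equation}
The first bound is the mean value theorem. For the second, the chain rule bounds the derivatives of $F_k(U)$ by $c_Q\alpha_k$ times the sum of $1_{\mathcal K}$ and finitely many products as in \eqref{GN}. This settles smooth $U$, and the general case follows by mollification.

By a \emph{local solution} of \eqref{S} we mean a pair $(U,\sigma)$ with the following properties: $\sigma$ is a stopping time with values in $[0,\infty]$, the process $U(\cdot\wedge\sigma)$ is adapted and continuous in $W^{s,2}$ with $r>0$, and \eqref{S} holds up to $\sigma$. By \eqref{F} and interpolation, all integrands are then continuous in $W^{s-1,2}$. So the equation holds at every point $x$, and $r$ is $C^1$ in $(t,x)$. The same applies to \eqref{P1}--\eqref{P2} and $\vr$ in Definition \ref{def:loc}. The chain and product rules therefore show that the two notions are equivalent when $0<\sigma\leq T$.

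We now truncate \eqref{S}. Define a continuous function $\Phi:W^{s,2}\to(0,\infty]$ by
\[
\Phi(U)=\max\{\|U\|_{s,2},\|1/r\|_\infty\}\quad\text{if }r>0,\qquad\Phi(U)=\infty\quad\text{otherwise}.
\]
It is finite whenever $r>0$, because $r\to\overline r$ at infinity. Fix an integer $R>1/\overline r$. The set
\[
\{\Phi\leq R\}=\{U:\ \|U\|_{s,2}\leq R,\ r\geq1/R\}
\]
contains $0$, is convex, and is closed in $L^2$ by Fatou's lemma. Let $\Pi$ be the nearest-point projection of $L^2$ onto this set. Then
\begin{equation}\label{Pi}
\|\Pi U-\Pi V\|_2\leq\|U-V\|_2,\qquad\Phi(\Pi U)\leq R,\qquad\Pi U=U\ \text{ if }\Phi(U)\leq R.
\end{equation}
All functions $\Pi U$ take values in one set $Q$ as above. Moreover,
\begin{equation}\label{split}
\|B(\Pi U,U)-B(\Pi V,V)-B(\Pi U,U-V)\|_2\leq c\|\nabla V\|_\infty\|U-V\|_2,
\end{equation}
since the function on the left is $\sum_i[A_i(\Pi U)-A_i(\Pi V)]\partial_iV$.

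Let $P_N$ be the orthogonal projection of $L^2$ onto the frequencies $|\xi|\leq N$, and let $P_\infty$ be the identity. For $N\in\N\cup\{\infty\}$ consider
\begin{equation}\label{SN}
\D U+P_NB(\Pi U,U)\dt=\sum_kP_NF_k(\Pi U)\db,\qquad U(0)=P_N\Pi U_0.
\end{equation}
For finite $N$ this is an SDE in $P_NL^2$, where $\|\cdot\|_{s,2}$ is equivalent to $\|\cdot\|_2$. Its initial value is bounded. By \eqref{F}--\eqref{split}, its coefficients are Lipschitz on bounded sets and grow at most linearly. So it has a global solution $U_N$.

Until the end of Section \ref{sec:limit}, constants may depend on $R$ and $T$, but not on $N$.

\subsection{A priori estimates}

For a solution $U=P_NU$ of \eqref{SN}, It\^o's formula in $L^2$ gives
\begin{equation}\label{ito}
\begin{aligned}
\D\|\Delta_jU\|_2^2={}&\Big[-2\langle\Delta_jB(\Pi U,U),\Delta_jU\rangle+\sum_k\|P_N\Delta_jF_k(\Pi U)\|_2^2\Big]\dt\\
&+2\sum_k\langle\Delta_jF_k(\Pi U),\Delta_jU\rangle\db.
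\end{aligned}
\end{equation}
Take $U=U_N$ with $N<\infty$. By the BDG and Young inequalities, the expected supremum of the stochastic integral over $[0,t]$ is at most
\[
\frac12\E\sup_{[0,t]}\|\Delta_jU_N\|_2^2+c\,\E\int_0^t\sum_k\|\Delta_jF_k(\Pi U_N)\|_2^2\dt'.
\]
Let $X(t)=\sum_j4^{js}\,\E\sup_{[0,t]}\|\Delta_jU_N\|_2^2$, which is a finite sum of finite terms. We take suprema and expectations in \eqref{ito}, multiply by $4^{js}$ and sum. By \eqref{Bs}, \eqref{F} and $\Phi(\Pi U_N)\leq R$, this gives $X(t)\leq c+c\int_0^tX\dt'$. Gronwall's lemma yields
\begin{equation}\label{apriori}
\E\sup_{[0,T]}\|U_N\|_{s,2}^2\leq\E\sum_j4^{js}\sup_{[0,T]}\|\Delta_jU_N\|_2^2\leq c.
\end{equation}

\subsection{Pathwise uniqueness}\label{sec:uniq}

One estimate gives both uniqueness and convergence. Let $N\leq M\leq\infty$. Suppose that $U$ and $V$ are adapted, continuous in $W^{s,2}$, and solve \eqref{SN} up to a stopping time $\sigma$, with indices $N$ and $M$ respectively. Put
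\[
\sigma_L=\sigma\wedge T\wedge\inf\{t:\ \|U(t)\|_{s,2}+\|V(t)\|_{s,2}\geq L\}.
\]
Since $s\geq2$, the functions $\Pi U_0$, $B(\Pi U,U)$ and $\alpha_k^{-1}F_k(\Pi U)$ are bounded in $W^{1,2}$ by $c_L$ before $\sigma_L$. The same holds for $V$. Applying $P_N$ or $P_M$ therefore changes these functions by at most $c_L/N$ in $L^2$. By \eqref{B0} and \eqref{F}--\eqref{split}, the difference $w=U-V$ satisfies $\|w(0)\|_2\leq c/N$ and $\D w=b\dt+\sum_kg_k\db$, where before $\sigma_L$
\[
|\langle b,w\rangle|+\sum_k\|g_k\|_2^2\leq c_L\big(\|w\|_2^2+N^{-2}\big).
\]
We apply It\^o's formula to $\|w\|_2^2$ and absorb the stochastic integral as in the previous subsection. Gronwall's lemma gives
\begin{equation}\label{diff}
\E\sup_{[0,\sigma_L]}\|U-V\|_2^2\leq c_LN^{-2},
\end{equation}
with right-hand side zero if $N=\infty$.

Now take two local solutions $U,V$ of \eqref{S}. Stop them when one of them ends or when $\max\{\Phi(U),\Phi(V)\}\geq R$. Either this happens at time $0$, or $\Pi$ fixes $U$ and $V$ up to that time. In both cases $\Pi U$ and $\Pi V$ solve \eqref{SN} with $N=\infty$ up to that time, so \eqref{diff} applies. Letting $L$, $T$ and $R$ tend to infinity, we conclude that \emph{two local solutions agree a.s.\ as long as both are defined}.

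\subsection{Passage to the limit}\label{sec:limit}

By \eqref{apriori} and \eqref{diff}, for $N\leq M<\infty$ and $\varepsilon,L>0$,
\[
\p\Big(\sup_{[0,T]}\|U_N-U_M\|_2>\varepsilon\Big)\leq cL^{-2}+c_L\varepsilon^{-2}N^{-2}.
\]
Thus $U_N$ converges in probability in $C([0,T];L^2)$, for every $T$, to an adapted process $U^R$ on $[0,\infty)$. Fatou's lemma in \eqref{apriori}, along an a.s.\ convergent subsequence, shows that
\[
\sum_j4^{js}\sup_{[0,T]}\|\Delta_jU^R\|_2^2<\infty\quad\text{a.s.}
\]
Hence the series $\sum_j\Delta_jU^R$ converges in $W^{s,2}$ uniformly on $[0,T]$. Its terms are continuous in $W^{s,2}$, and therefore so is $U^R$. By interpolation with \eqref{apriori}, $U_N\to U^R$ in probability in $C([0,T];W^{1,2})$. By \eqref{F}--\eqref{split}, the drift in \eqref{SN} converges in $L^2$ and the diffusion coefficient converges in $\ell^2(L^2)$, in probability and uniformly on $[0,T]$. So $U^R$ solves \eqref{SN} with $N=\infty$.

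On $\{\Phi(U_0)<R\}$ let $\tau_R=\inf\{t:\Phi(U^R(t))\geq R\}$, which is positive. On the complement put $\tau_R=0$ and redefine $U^R\equiv U_0$. By \eqref{Pi}, $(U^R,\tau_R)$ is a local solution of \eqref{S}. We have $\Phi(U^R)<R$ before $\tau_R$, and $\Phi(U^R(\tau_R))\geq R$ if $\tau_R<\infty$.

By Section \ref{sec:uniq}, the $\tau_R$ therefore increase with $R$, and the $U^R$ combine into one continuous solution $U$ on $[0,\tau)$, where $\tau=\lim_R\tau_R$. Since $\Phi(U_0)<\infty$, we have $\tau>0$ a.s. Furthermore, every local solution $(V,\sigma)$ with $\sigma\leq T$ satisfies
\begin{equation}\label{ext}
\sigma<\tau\quad\text{and}\quad V=U\text{ on }[0,\sigma]\qquad\text{a.s.}
\end{equation}
Indeed, if $\tau\leq\sigma$, uniqueness gives $\Phi(V(\tau_R))\geq R$ for all $R$, although $\Phi(V)$ is bounded on $[0,\sigma]$.

\subsection{Blow-up of the velocity}

We claim that
\begin{equation}\label{blow}
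\sup_{t<\tau}\|\vu(t)\|_{1,\infty}=\infty\quad\text{a.s. on }\{\tau<\infty\}.
\end{equation}
It suffices to show, for each $L\in\N$, that the event
\[
\Omega_L=\Big\{\Phi(U_0)<L,\ \tau<L,\ \sup_{t<\tau}\|\vu(t)\|_{1,\infty}<L\Big\}
\]
has probability zero. In this subsection, all statements and expectations are restricted to $\{\Phi(U_0)<L\}$. This event belongs to $\mathfrak F_0$, so its indicator can be moved inside stochastic integrals. For $R>L$ let
\[
\sigma=\tau_R\wedge L\wedge\inf\{t<\tau:\ \|\vu(t)\|_{1,\infty}\geq L\}.
\]
Constants may now depend on $L$, \emph{but not on $R$}.

On $[0,\sigma]$ we have $\|\vu\|_{1,\infty}\leq c$. Along the flow of $\vu$, the derivative of $\log r$ is $-\kappa\Div\vu$. Hence $c^{-1}\leq r\leq c$ on $[0,\sigma]$, and \eqref{F} applies with a set $Q$ independent of $R$. With $p=2n+4$ and $0\leq t\leq L$, put
\[
D=1+\|\nabla U\|_\infty,\qquad Y=\log\big(e+\|U\|_{s,2}^2\big),\qquad I(t)=\E\int_0^{t\wedge\sigma}D^p\dt'.
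\]
Note that $I$ is finite because $\sigma\leq\tau_R$.

\medskip
\emph{Step 1: $D$ controls $Y$.} On $[0,\sigma]$, identity \eqref{ito} holds with $N=\infty$ and $\Pi U=U$. By \eqref{Bs}, \eqref{F} and dominated convergence, we may sum it with the weights $4^{js}$. Thus $\|U\|_{s,2}^2$ is an It\^o process whose drift is at most $cDe^Y$ and whose $k$-th diffusion coefficient is at most $c\alpha_ke^Y$ in modulus. As the logarithm is concave, It\^o's formula gives
\[
Y(t\wedge\sigma)\leq c+c\int_0^{t\wedge\sigma}D\dt'+\mathcal M(t),
\]
where $\mathcal M$ is a continuous martingale starting at $0$ with quadratic variation at most $ct$. By the H\"older and BDG inequalities,
\begin{equation}\label{Y}
\E\,Y(t\wedge\sigma)^p\leq c+cI(t).
\end{equation}

\emph{Step 2: $Y$ controls $D$ up to a stochastic term.} Let
\[
\theta=\frac\kappa2(r^2-\overline r^2)-\frac12|\vu|^2 .
\]
On $[0,\sigma]$ we have $D\leq c+c\|\nabla\theta\|_\infty$ and $\|\theta\|_{s,2}\leq ce^Y$. When we compute $\D\theta$ from \eqref{S} by It\^o's formula, the two terms $\kappa r\,\vu\cdot\nabla r$ cancel. We find
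\[
\D\theta=f\dt-\sum_k\vu\cdot\bF_k\db,\qquad
\D\vu=(\mathbf g-\nabla\theta)\dt+\sum_k\bF_k\db,
\]
where
\[
f=-\kappa^2r^2\Div\vu+\vu\cdot(\vu\cdot\nabla\vu)-\frac12\sum_k|\bF_k|^2,\qquad
\mathbf g=-\vu\cdot\nabla\vu-\frac12\nabla|\vu|^2 .
\]
Neither expression contains $\nabla r$, so $\|f\|_\infty+\|\mathbf g\|_\infty\leq c$ on $[0,\sigma]$. The process $z_j=\Delta_j\nabla\theta+2^j\Delta_j\vu$ solves the damped equation
\[
\D z_j+2^jz_j\dt=b_j\dt+\sum_kh_{jk}\db,
\]
with
\[
b_j=\Delta_j\big(\nabla f+2^j\mathbf g+4^j\vu\big),\qquad
h_{jk}=\Delta_j\big(2^j\bF_k-\nabla(\vu\cdot\bF_k)\big).
\]
By \eqref{bern} we have $2^j\|\Delta_j\vu\|_\infty\leq c$, $\|b_j\|_\infty\leq c2^j$ and $\|z_j(0)\|_\infty\leq c$. Variation of constants gives, for $t\leq\sigma$,
\begin{equation}\label{low}
\|\Delta_j\nabla\theta(t)\|_\infty\leq c+\|Z_j(t)\|_\infty,\qquad
Z_j(t):=\sum_k\int_0^{t\wedge\sigma}e^{-2^j(t-t')}h_{jk}(t')\db(t').
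\end{equation}
By \eqref{bern} we also have $\|\Delta_j\nabla\theta\|_\infty\leq c2^{-j\delta}e^Y$, where $\delta=s-1-\frac n2>0$. We use this bound for $j>Y/(\delta\log2)$ and \eqref{low} for the remaining $j$. Summing over $j$, we obtain
\begin{equation}\label{D}
D(t)\leq cY(t)+c\sum_j\|Z_j(t)\|_\infty\qquad\text{for }t\leq\sigma.
\end{equation}

\emph{Step 3: the stochastic term.} Let $H_j=\sum_k|h_{jk}|$. On $[0,\sigma]$ the chain rule gives $|\bF_k|+|\nabla\bF_k|\leq c\alpha_kD\,1_{\mathcal K}$. Hence $\|H_j\|_p\leq c\sum_k\|\bF_k\|_{1,p}\leq cD$ by \eqref{bern}. For fixed $t$ and $x$, the BDG and H\"older inequalities give
\[
\E|Z_j(t,x)|^p\leq c\,\E\Big(\int_0^{t\wedge\sigma}e^{-2^{j+1}(t-t')}H_j(t',x)^2\dt'\Big)^{p/2}
\leq c2^{-j(p/2-1)}\,\E\int_0^{t\wedge\sigma}H_j(t',x)^p\dt'.
\]
We integrate in $x$ and apply the last inequality of \eqref{bern} to $Z_j(t)$, which lies in the range of $\Delta_j$. Since $p/2-1=n+1$,
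\begin{equation}\label{Z}
\E\|Z_j(t)\|_\infty^p\leq c2^{jn}\,\E\|Z_j(t)\|_p^p\leq c2^{-j}I(t).
\end{equation}

We insert \eqref{Y} and \eqref{Z} into \eqref{D} and use Minkowski's inequality in $L^p(\Omega)$. This gives
\[
I'(t)=\E\big[1_{\{t\leq\sigma\}}D(t)^p\big]\leq c+cI(t)\qquad\text{for a.e. }t\leq L.
\]
So $I(L)\leq c$, and $\E\,Y(\sigma)^p\leq c$ by \eqref{Y}. On $\Omega_L$ we have $\sigma=\tau_R$ and hence $\Phi(U(\sigma))\geq R$. Since $1/r\leq c$, this means $\|U(\sigma)\|_{s,2}\geq R$ once $R$ is large. Therefore $\p(\Omega_L)\leq c(\log R)^{-p}$, and letting $R\to\infty$ proves \eqref{blow}.

\subsection{Conclusion}

Set $U=0$ on $[\tau,\infty)$. This gives a progressively measurable process, which we transform back to $(\vr,\vu)$. Define the stopping times
\[
\ft=\tau\wedge T,\qquad
\ft_m=T\wedge\inf\{t<\tau:\ \|\vu(t)\|_{1,\infty}\geq\|\vu_0\|_{1,\infty}+m\}.
\]
Since $\vu$ is continuous in $W^{1,\infty}$ on $[0,\tau)$ and \eqref{blow} holds, we have $0<\ft_m<\tau$ and $\ft_m\uparrow\ft$ a.s. Thus each $(\vr,\vu,\ft_m)$ is a local strong pathwise solution. On $\{\ft<T\}$ we have $\ft=\tau$ and the infimum is attained at $\ft_m$, which gives \eqref{max}. This proves existence.

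Let $(\tilde\vr,\tilde\vu,(\tilde\ft_m),\tilde\ft)$ be another maximal strong pathwise solution. By \eqref{ext}, applied with each $\tilde\ft_m$, we have $\tilde\ft\leq\ft$, and the two solutions agree on every interval $[0,\tilde\ft_m]$. On the event $\{\tilde\ft<\ft\}$ we have $\tilde\ft<T$, while $\|\vu\|_{1,\infty}$ is bounded on $[0,\tilde\ft]$. By \eqref{max} for the second solution, this event has probability zero. Hence $\tilde\ft=\ft$ a.s., which proves uniqueness.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin, R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BKM} J.~T.~Beale, T.~Kato, A.~Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984), 61--66.

\bibitem{BFH} D.~Breit, E.~Feireisl, M.~Hofmanov\'a, Local strong solutions to the stochastic compressible Navier--Stokes system, \emph{Comm. Partial Differential Equations} 43 (2018), 313--345.

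\bibitem{BM} D.~Breit, P.~R.~Mensah, Stochastic compressible Euler equations and inviscid limits, \emph{Nonlinear Anal.} 184 (2019), 218--238; arXiv:1802.07186.

\bibitem{CL} J.-Y.~Chemin, N.~Lerner, Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes, \emph{J. Differential Equations} 121 (1995), 314--328.

\bibitem{DPZ} G.~Da~Prato, J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{GHV} N.~E.~Glatt-Holtz, V.~C.~Vicol, Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise, \emph{Ann. Probab.} 42 (2014), 80--145.

\bibitem{GHZ} N.~Glatt-Holtz, M.~Ziane, Strong pathwise solutions of the stochastic Navier--Stokes system, \emph{Adv. Differential Equations} 14 (2009), 567--600.

\bibitem{KTW} K.~H.~Karlsen, H.~Tang, F.-Y.~Wang, Stochastic Euler equations with pseudo-differential noise: continuous and discontinuous perturbations in compressible and incompressible flows, arXiv:2605.16963 (2026).

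\bibitem{Kim} J.~U.~Kim, On the stochastic quasi-linear symmetric hyperbolic system, \emph{J. Differential Equations} 250 (2011), 1650--1684.

\bibitem{Klioba} K.~Klioba, Strong convergence rates of tamed exponential Euler schemes for superlinear hyperbolic SPDEs, arXiv:2609.08872 (2026).

\bibitem{Majda} A.~Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Appl. Math. Sci. 53, Springer, 1984.

\bibitem{MUK} T.~Makino, S.~Ukai, S.~Kawashima, Sur la solution \`a support compact de l'\'equation d'Euler compressible, \emph{Japan J. Appl. Math.} 3 (1986), 249--257.

\bibitem{TW} H.~Tang, F.-Y.~Wang, A general framework for solving singular SPDEs with applications to fluid models driven by pseudo-differential noise, arXiv:2208.08312 (2022).

\bibitem{Taylor} M.~E.~Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Appl. Math. Sci. 117, Springer, 2011.

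\end{thebibliography}

\end{document}
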